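\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bq}{\mathbf q}
\newcommand{\hs}{h_{\mathrm{sp}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}

\title{Topological Feedback Entropy without Observability or Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
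\maketitle

\begin{abstract}
Topological feedback entropy (TFE) is the smallest bit rate at which a continuous, fully observed plant can be kept inside a compact set. We extend it to plants that are both discontinuous and partially observed, with no observability assumption, and prove that the extension equals the smallest rate for robust invariance at all times. For real-analytic plants with a connected input set, we show that this rate is obtained by counting open-loop input words. The same formula holds for generic smooth plants, and it holds throughout a Denjoy--Carleman class exactly when the class is quasianalytic.
\end{abstract}

\section{Introduction}

In 2004, Nair, Evans, Mareels and Moran \cite{NEMM} adapted the open-cover entropy of \cite{AKM} to control systems. Their \emph{topological feedback entropy (TFE)} is the infimal bit rate at which a continuous, fully observed plant can be confined to a compact set. Colonius and Kawan \cite{CK09} later introduced \emph{invariance entropy}, the growth rate of the number of open-loop controls needed for this task. Under strong invariance the two agree \cite{CKN}. Thus, with state feedback, a question about causal coding reduces to counting input words.

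Less is known when only an output is measured. The output invariance entropy of \cite{CK11} selects controls according to the initial state, so it gives a lower bound on the rate that need not be tight. Hagihara and Nair \cite{HN} proved two exact data-rate theorems: one for continuous plants whose initial state can be recovered from a fixed experiment, and one for piecewise continuous plants with full observations. Both concern \emph{weak} invariance, in which the state need only visit the target set at a common time. They left open how to treat discontinuity and partial observation together, and how to pass from weak invariance to controlled invariance.

Subsequent work has dispensed with continuity for fully observed plants. Tomar, Rungger and Zamani \cite{TRZ} proved a data-rate theorem for set-valued dynamics, with history-dependent alphabets. Upper bounds can be computed from cycle means of finite abstractions \cite{TKZ}, and counting input words gives a lower bound that may be strict \cite{ZHZ}. Recently, Yao \cite{Yao} showed that exact and approximate invariance can have different finite entropies. All of these results assume access to the state.

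In this paper we answer both questions of \cite{HN}. Section \ref{sec:general} first shows that the weak TFE of \cite{HN} is zero for every plant covered by their partial-observation theorem, so that a stronger objective is essential. We then define a TFE for arbitrary transition and output maps, and prove that it is the infimal rate for invariance at all times under arbitrarily small noise (Theorem \ref{thm:rate}).

Section \ref{sec:smooth} asks whether this rate can still be found by counting input words. For real-analytic plants with a connected input set it can, without any observability assumption. More precisely, the counting formula holds throughout a Denjoy--Carleman class if and only if the class is quasianalytic (Theorem \ref{thm:dichotomy}). It also holds for generic smooth plants with a single scalar output (Theorem \ref{thm:generic}). In particular, suppose that every state in the target set is a possible initial state and that the rate is finite. Then output feedback needs no higher a rate than state feedback, provided that the plant is generic, or is analytic as above with no two states indistinguishable.

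Several ingredients are borrowed. Tracking sets of possible states, and families of such sets, is standard in games with incomplete information \cite{Reif,PR}. That robustness makes finite abstractions complete was observed in \cite{Liu}. Experiments that identify the final state go back to Moore \cite{Moore}, and Sontag \cite{Sontag} obtained them for polynomial systems from generic inputs and Noetherianity. We adapt his idea to experiments run in closed loop under a state constraint, using the Noetherianity theorem of Bierstone and Milman \cite{BM}. The generic case uses a dimension count of the kind found in \cite{Aeyels,Takens,AV}.

\medskip\noindent\emph{Terminology.} We write $x_s^t$ for $(x_s,\dots,x_t)$ and $\log$ for $\log_2$, and set $\inf\emptyset=\infty$. In a metric space, $O(z,\eps)$ is an open ball and $N_\eps(S):=\{z:\dist(z,S)\le\eps\}$, with $N_\eps(\emptyset)=\emptyset$. A \emph{word} is a finite sequence, and juxtaposition denotes concatenation.

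\section{Discontinuous, Partially Observed Systems}\label{sec:general}

In this section we formulate the control objective, construct an entropy from finite covers, and prove that it equals the infimal data rate.

\subsection{Weak and Robust Invariance}

Let $X,Y$ be metric spaces and $U$ a nonempty set. Consider the plant
\begin{equation}\label{plant}
x_{k+1}=f(x_k,u_k),\qquad y_k=g(x_k),\qquad k\ge0,
\end{equation}
where $f:X\times U\to X$ and $g:X\to Y$ are arbitrary maps. Put $f_u:=f(\cdot,u)$, and $f_w:=f_{u_{n-1}}\circ\dots\circ f_{u_0}$ for a word $w=u_0^{n-1}$. The empty word gives the identity.

As in \cite{NEMM,HN}, a \emph{coder-controller} consists of finite alphabets $S_k$ of sizes $\mu_k$, together with laws
\[
s_k=\gamma_k(y_0^k,s_0^{k-1})\in S_k,\qquad u_k=\delta_k(s_0^k)\in U .
\]

The weak-invariance objective of \cite{HN} is that, for some time $q$, every $x_0\in X$ leads to $x_q\in\inter K$, where $K$ is a given target set. The rate is measured there by the infimum of $q^{-1}\sum_{k<q}\log\mu_k$ over such $q$. It can be evaluated at once.

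\begin{proposition}\label{prop:weak}
If weak invariance can be achieved by some coder-controller, then it can be achieved at arbitrarily small rates. In particular, the weak TFE $h_{\mathrm w}$ of \cite{HN} is zero for every continuous, partially observed plant satisfying the hypotheses of their data-rate theorem.
\end{proposition}

\begin{proof}
Apply any fixed input for $N$ steps, using one-letter alphabets. Since $x_N\in X$, the given coder-controller can be started at time $N$, and it yields $x_{N+q}\in\inter K$. The resulting rate is at most $(N+q)^{-1}\sum_{k<q}\log\mu_k$, which tends to zero. The theorem of \cite{HN} states that, under its hypotheses, weak invariance is achievable and $h_{\mathrm w}$ is the infimal rate.
\end{proof}

We therefore constrain the state at every instant. Fix nonempty compact sets $X_0\subseteq K\subseteq X$, and assume throughout that $\cl g(K)$ is compact. This holds if $g$ is continuous, or if $g(K)$ is a bounded subset of $\RR^p$.

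An \emph{$\eps$-trajectory} of the closed loop is one in which (\ref{plant}) is relaxed to
\[
x_0\in X_0,\qquad \dist(y_k,g(x_k))\le\eps,\qquad \dist(x_{k+1},f(x_k,u_k))\le\eps .
\]
A coder-controller is \emph{$\eps$-robust} if $x_k\in K$ for all $k$ along every $\eps$-trajectory. Its data rate is
\[
R:=\liminf_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\log\mu_k .
\]
Let $R(\eps)$ be the infimum of $R$ over all $\eps$-robust coder-controllers. This is nondecreasing in $\eps$, and the infimal rate for \emph{robust invariance} is $R^*:=\inf_{\eps>0}R(\eps)=\lim_{\eps\downarrow0}R(\eps)$.

\subsection{Robust Topological Feedback Entropy}

A \emph{cover pair} $(\cC,\alpha)$ consists of a finite family $\cC$ of closed subsets of $K$ with $X_0\in\cC$, and a finite open cover $\alpha$ of $\cl g(K)$. For $C,C'\in\cC$, $A\in\alpha$ and $u\in U$, write
\[
C\xrightarrow{A,u}C'\quad\text{if}\quad \cl f_u\bigl(C\cap g^{-1}(A)\bigr)\subseteq\inter C' .
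\]

Three levels of knowledge must be distinguished. The coder knows a set $C\in\cC$ containing the state. The controller knows only a subfamily $\cA\subseteq\cC$ containing $C$. The alphabet size is fixed in advance, so it must suffice for a whole collection $\bA$ of such subfamilies.

Accordingly, call a nonempty collection of nonempty subfamilies of $\cC$ a \emph{vertex}. For vertices $\bA,\bB$, let $N(\bA,\bB)\in\NN\cup\{\infty\}$ be the least $m$ that satisfies the following constraint:
\begin{itemize}
\item[(C)] For each $\cA\in\bA$ there are $m$ pairs $(u^i,\cB^i)\in U\times\bB$ such that every $(C,A)\in\cA\times\alpha$ satisfies $C\xrightarrow{A,u^i}C'$ for some $i$ and some $C'\in\cB^i$.
\end{itemize}
Whenever $N(\bA,\bB)$ is finite, draw an edge from $\bA$ to $\bB$ of weight $\log N(\bA,\bB)$. This gives a finite directed graph, whose \emph{root} is the vertex $\{\{X_0\}\}$.

\begin{definition}
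Let $h(\cC,\alpha)$ be the smallest mean weight of a cycle reachable from the root, or $\infty$ if there is none. The \emph{robust TFE} of the plant on $(X_0,K)$ is
\[
h:=\inf_{(\cC,\alpha)}h(\cC,\alpha).
\]
\end{definition}

This definition uses only the topologies of $X$ and $Y$. Once the relations $C\xrightarrow{A,u}C'$ are known, finding $h(\cC,\alpha)$ is a finite computation.

The infimum can be approached along explicit pairs. Given $\eps>0$, choose a finite set $P\subseteq K$ with $K\subseteq N_{\eps/4}(P)$, and a finite set $Q\subseteq Y$ such that $\alpha_\eps:=\{O(q,\eps):q\in Q\}$ covers $\cl g(K)$. Let $\cC_\eps$ consist of $X_0$ and all those unions of balls $N_{\eps/2}(p)$, $p\in P$, that lie in $K$, including the empty union.

\subsection{Data-Rate-Limited Robust Invariance}

\begin{theorem}\label{thm:rate}
For every plant (\ref{plant}) and all $X_0\subseteq K$ as above,
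\[
R^*=h=\lim_{\eps\downarrow0}h(\cC_\eps,\alpha_\eps).
\]
In particular, robust invariance is achievable at a finite rate if and only if $h<\infty$. Every finite value $h(\cC,\alpha)$ is the rate of a robust coder-controller with finitely many internal states and eventually periodic alphabets.
\end{theorem}

Thus unbounded memory and aperiodic transmission schedules give no advantage for robust invariance. The proof below uses $f$ and $g$ only through images and preimages. It therefore also applies to maps with nonempty set values, with $g^{-1}(A):=\{x:g(x)\cap A\ne\emptyset\}$, and so covers disturbances and sensor noise of fixed size.

\paragraph{Necessity of the Bound.}
We show that $h(\cC_\eps,\alpha_\eps)\le R(\eps)$. Fix an $\eps$-robust coder-controller. For $S\subseteq K$ put
\[
\langle S\rangle:=\bigcup\{N_{\eps/2}(p):p\in P,\ \dist(p,S)\le\eps/4\}.
\]
Each point of $\cl S$ is within $\eps/4$ of some $p$ occurring in this union. Hence
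\begin{equation}\label{sandwich}
\cl S\subseteq\inter\langle S\rangle,\qquad \langle S\rangle\subseteq N_{3\eps/4}(S).
\end{equation}

Feed a word $\bq\in Q^k$ to the coder as its first $k$ measurements, and call the resulting symbol word $\sigma(\bq)$. Set $C(\bq):=X_0$ for the empty word, and recursively
\begin{equation}\label{recursion}
C(\bq q):=\bigl\langle f_u\bigl(C(\bq)\cap g^{-1}(O(q,\eps))\bigr)\bigr\rangle,\qquad u:=\delta_k(\sigma(\bq q)).
\end{equation}
We claim that every point of $C(\bq)$ is the state at time $k$ of an $\eps$-trajectory whose first $k$ measurements are $\bq$. This is clear for $k=0$. Suppose that it holds for $\bq$, and let $x\in C(\bq)$ with $g(x)\in O(q,\eps)$. Then $q$ is a permissible next measurement, and it causes the input $u$ to be applied. Every point within $\eps$ of $f_u(x)$ is then a permissible next state, and so lies in $K$. Thus the set inside the brackets in (\ref{recursion}) lies in $K$, and the second inclusion in (\ref{sandwich}) proves the claim for $\bq q$.

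It follows that each $C(\bq)$ belongs to $\cC_\eps$. By the first inclusion in (\ref{sandwich}),
\begin{equation}\label{transition}
C(\bq)\xrightarrow{O(q,\eps),\,u}C(\bq q).
\end{equation}

For each $\sigma\in\sigma(Q^k)$ define $\cA(\sigma):=\{C(\bq):\bq\in Q^k,\ \sigma(\bq)=\sigma\}$, and let $\bA_k:=\{\cA(\sigma):\sigma\in\sigma(Q^k)\}$. Then $\bA_0$ is the root. Given $\sigma$, consider the pairs $(\delta_k(\sigma s),\cA(\sigma s))$ for which $\sigma s\in\sigma(Q^{k+1})$. There are at most $\mu_k$ of them, and by (\ref{transition}) they satisfy (C) for $\cA(\sigma)$. Hence $N(\bA_k,\bA_{k+1})\le\mu_k$.

Let $v$ be the number of vertices. The walk $\bA_0,\dots,\bA_n$ splits into cycles reachable from the root and a path with fewer than $v$ edges. All weights are nonnegative, so for $n>v$,
\[
\sum_{k=0}^{n-1}\log\mu_k\ge(n-v)\,h(\cC_\eps,\alpha_\eps).
\]
Dividing by $n$ gives $R\ge h(\cC_\eps,\alpha_\eps)$.

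\paragraph{Achievability of the Bound.}
Suppose that $h(\cC,\alpha)<\infty$. Take an infinite walk $\bA_0,\bA_1,\dots$ that starts at the root, reaches a cycle of least mean weight, and then repeats that cycle. Put $\mu_k:=N(\bA_k,\bA_{k+1})$. For each edge used, fix all the choices in (C).

Only finitely many relations $C\xrightarrow{A,u}C'$ have been selected. Each places a compact set inside an open one. So for small $\eps>0$, all of them satisfy
\begin{equation}\label{margin}
N_\eps\bigl(f_u(C\cap g^{-1}(A))\bigr)\subseteq C' .
\end{equation}
By the Lebesgue number lemma, we may also take $\eps$ so small that whenever $y$ is within $\eps$ of a point of $g(K)$, some $A(y)\in\alpha$ contains $N_\eps(y)$.

At time $k$ both ends store a family $\cA_k\in\bA_k$, and the coder also stores a set $C_k\in\cA_k$. Initially $\cA_0=\{X_0\}$ and $C_0=X_0$. On measuring $y_k$, the coder sends the index $i\le\mu_k$ that (C) assigns to $(C_k,A(y_k))$, and sets $C_{k+1}$ equal to the corresponding $C'$. The controller applies $u^i$, and both ends set $\cA_{k+1}:=\cB^i$.

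If $x_k\in C_k$ on an $\eps$-trajectory, then $g(x_k)\in N_\eps(y_k)\subseteq A(y_k)$, and (\ref{margin}) gives $x_{k+1}\in C_{k+1}$. So the scheme is $\eps$-robust. Its internal state consists of $\cA_k$, $C_k$ and the position along the eventually periodic walk, and its rate is $h(\cC,\alpha)$.

We have shown that $R^*\le h\le h(\cC_\eps,\alpha_\eps)\le R(\eps)$. Letting $\eps\downarrow0$ completes the proof. \qed

\section{Smooth, Partially Observed Plants}\label{sec:smooth}

We now compare $h$ with a quantity that involves no causal coding, and determine the regularity under which the two coincide.

\subsection{Spanning Entropy}

States $x,x'$ are \emph{indistinguishable}, written $x\sim x'$, if $g(f_w(x))=g(f_w(x'))$ for every input word $w$. The words here include the empty word and words that drive the state out of $K$. The equivalence classes of $\sim$ will simply be called \emph{classes}. Each $f_u$ maps every class into a class.

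A family $\cC$ is \emph{output invariant} if it belongs to a cover pair $(\cC,\alpha)$ with the following property:
\begin{itemize}
\item[(OI)] For every $(C,A)\in\cC\times\alpha$ there are $u\in U$ and $C'\in\cC$ with $C\xrightarrow{A,u}C'$.
\end{itemize}
This condition expresses feasibility, and says nothing about the rate.

A set $W\subseteq U^n$ is \emph{spanning} for $\cC$ if, for each $C\in\cC$ and each class $E$, there are $w=u_0^{n-1}\in W$ and $C'\in\cC$ such that
\[
f_{u_0^{k-1}}(C\cap E)\subseteq\inter K\quad(1\le k\le n),\qquad f_w(C\cap E)\subseteq\inter C'.
\]
Let $r_n(\cC)$ be the least size of such a set. Under (OI) we have $r_1(\cC)\le|\cC||\alpha|$, because $g$ is constant on classes. Spanning sets can be concatenated, because $f_w(C\cap E)$ lies in the intersection of $C'$ with one class. Hence $\log r_n(\cC)$ is subadditive, and the limit below exists.

\begin{definition}
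The \emph{spanning entropy} of the plant on $(X_0,K)$ is
\[
\hs:=\inf_{\cC\text{ output invariant}}\ \lim_{n\to\infty}\frac1n\log r_n(\cC).
\]
\end{definition}

\begin{proposition}\label{prop:lower}
For every plant, $\hs\le h$.
\end{proposition}

\begin{proof}
Let $h(\cC,\alpha)<\infty$, and consider the walk and the scheme in the achievability proof. Let $\cC'$ consist of all sets $C$ with $C\in\cA\in\bA_j$ for some $\cA$ and $j$. By (C), this family is output invariant.

For each $C\in\cC'$ fix such $\cA$ and $j$. Start the scheme at position $j$ with stored values $\cA$ and $C$, and run it without noise from the states in $C$. Indistinguishable states produce the same symbols, the same inputs and the same stored sets, and after each step the state is in the interior of the stored set. The input words of length $n$ obtained in this way, over all $C\in\cC'$, therefore form a spanning set. For each $C$ there are at most $\prod_{k=j}^{j+n-1}\mu_k=O(2^{nh(\cC,\alpha)})$ of them. Hence $\hs\le h(\cC,\alpha)$.
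\end{proof}

For the reverse inequality we use the following lemma, whose proof is in the Appendix. It shows that for continuous plants, success over one noise-free cycle is enough.

\begin{lemma}\label{lem:robust}
Let $g$ and all $f_u$ be continuous, and let $\cC$ be a finite family of closed subsets of $K$ with $X_0\in\cC$. Fix alphabets and controller maps for times $0,\dots,n-1$. Suppose that for each $C\in\cC$ there are coder maps and a map $\rho_C:Y^n\to\cC$ such that every noise-free trajectory starting in $C$ satisfies
\[
x_1,\dots,x_n\in\inter K,\qquad x_n\in\inter\rho_C(y_0^{n-1}).
\]
Then $h\le n^{-1}\sum_{k<n}\log\mu_k$.
\end{lemma}

In the classical case $X_0=K$, both the noise and the infimum over families can be removed.

\begin{corollary}\label{cor:classical}
Let $X_0=K$, and let $g$ and all $f_u$ be continuous. Then $h$ is the infimal rate at which noise-free trajectories can be kept in $\inter K$ at all times $k\ge1$. If $h<\infty$, then
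\begin{equation}\label{classical}
\hs=\lim_{n\to\infty}\frac1n\log r_n(\{K\}).
\end{equation}
\end{corollary}

\begin{proof}
A robust coder-controller keeps noise-free trajectories in $\inter K$ for $k\ge1$. Conversely, if a coder-controller does so, Lemma \ref{lem:robust} applies to its first $n$ steps with $\cC=\{K\}$, for every $n$. Its rate is thus at least $h$.

If $h<\infty$, an output invariant family $\cC$ exists by Proposition \ref{prop:lower}. Any such family contains $K$, and all its members lie in $K$. So $\{K\}$ is output invariant and $r_n(\{K\})\le r_n(\cC)$.
\end{proof}

When classes are single points, the right side of (\ref{classical}) is the invariance entropy of $K$ for the fully observed plant. By \cite{CKN}, this is the classical TFE.

Next, we give a condition for $h=\hs$. Call a word $w=u_0^{L-1}$ \emph{homing} if $f_w(x)\sim f_w(x')$ whenever $x,x'\in K$ produce the same outputs $y_0^L$ under $w$. Call it \emph{exactly homing} if $f_w(x)=f_w(x')$ for all such pairs. Every extension of a homing word is homing. Let $U$ now be a topological space.
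\begin{itemize}
\item[(H)] For every finite family $(V_i)_{i\in I}$ of nonempty open subsets of $U$, there are $L\ge0$ and inputs $u(i_0^k)\in V_{i_k}$, indexed by $i_0^k\in I^{k+1}$ with $0\le k<L$, such that the word $(u(i_0),u(i_0^1),\dots,u(i_0^{L-1}))$ is homing for every $i_0^{L-1}\in I^L$.
\end{itemize}
In other words, the class of the current state can be learnt even though the set from which each input must be taken is revealed only one step at a time.

\begin{proposition}\label{prop:homing}
If $f$ and $g$ are continuous and (H) holds, then $h=\hs$. If the words in (H) can always be taken to be exactly homing, then this remains true when classes are replaced by single points in the definition of $\hs$.
\end{proposition}

\begin{proof}
Let $(\cC,\alpha)$ satisfy (OI), and put $I:=\cC\times\alpha$. For each $i=(C,A)$ fix a set $C^+(i)\in\cC$ such that
\[
V_i:=\{u\in U:C\xrightarrow{A,u}C^+(i)\}
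\]
is nonempty. The set $S:=\cl(C\cap g^{-1}(A))$ is compact, and $V_i=\{u:f_u(S)\subseteq\inter C^+(i)\}$. Hence $V_i$ is open. Take $L$ and the inputs $u(\cdot)$ from (H), and let $W\subseteq U^n$ be a smallest spanning set. We construct a noise-free cycle of length $L+n$, starting from any $C_0\in\cC$.

At each time $k<L$ the coder picks $A_k\in\alpha$ containing $y_k$, sends $i_k:=(C_k,A_k)$, and sets $C_{k+1}:=C^+(i_k)$. The controller applies $u(i_0^k)$. Since this input is in $V_{i_k}$, induction gives $x_{k+1}\in\inter C_{k+1}$.

The word applied so far is homing. So at time $L$ the outputs $y_0^L$ determine a class $E$ with $x_L\in C_L\cap E$. The coder selects $w\in W$ and $C'\in\cC$ for the set $C_L\cap E$, sends the index of $w$, and is silent for the next $n-1$ steps. The controller applies $w$. The state stays in $\inter K$ and ends in $\inter C'$. Lemma \ref{lem:robust} now gives
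\[
h\le\frac{L\log|I|+\log r_n(\cC)}{L+n}.
\]
As $L$ and $I$ do not depend on $n$, letting $n\to\infty$ and then minimising over $\cC$ yields $h\le\hs$. Proposition \ref{prop:lower} gives equality.

With exactly homing words, the coder knows $x_L$ itself. The same scheme then bounds $h$ above by the version of $\hs$ defined with single points, and that version is at most $\hs$.
\end{proof}

If $g$ is the identity, then (H) holds with $L=0$ and the discrete topology on $U$. Thus $h$ reduces to the classical TFE for continuous, fully observed plants on a strongly invariant set $X_0=K$.

\subsection{Quasianalytic Plants}

Let $M=(M_k)_{k\ge0}$ be a positive sequence with $M_{k+1}/M_k$ nondecreasing. The \emph{Denjoy--Carleman class} $C_M$ consists of the smooth functions $\psi$ that satisfy, on each compact set, a bound
\[
|\partial^\nu\psi|\le ab^{|\nu|}\nu!\,M_{|\nu|}\quad\text{for all multi-indices }\nu .
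\]
The choice $M_k\equiv1$ gives the real-analytic functions. The class is \emph{quasianalytic} if $\sum_k M_k/((k+1)M_{k+1})=\infty$. We use the following known facts.
\begin{itemize}
\item[(Q1)] $C_M$ contains the real-analytic functions and is closed under sums, products and composition \cite[Sections 2 and 4]{BM}.
\item[(Q2)] If $C_M$ is quasianalytic, a nonzero $C_M$ function on a connected open set has a nowhere dense zero set. Otherwise, $C_M$ contains a nonzero function on $\RR$ with compact support. This is the Denjoy--Carleman theorem \cite[Section 1.3]{Hor}.
\item[(Q3)] Let $C_M$ be quasianalytic, and let $Z_1\supseteq Z_2\supseteq\cdots$ be subsets of a real-analytic manifold, each the common zero set of finitely many $C_M$ functions. Then the sequence is eventually constant on every compact set. This is \cite[Theorem 6.1]{BM}, applied to the enlarged class (4.1) of that paper.
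\end{itemize}

By a \emph{$C_M$ plant} we mean the following. The state space $X$ is a real-analytic manifold, $Y=\RR^p$, and $U$ is a subset of a Euclidean space whose interior is connected and dense in $U$. The map $g$ is of class $C_M$, and $f$ is continuous on $X\times U$ and of class $C_M$ on $X\times\inter U$.

\begin{theorem}\label{thm:dichotomy}
\begin{enumerate}
\item[(a)] If $C_M$ is quasianalytic, then $h=\hs$ for every $C_M$ plant and all compact sets $\emptyset\ne X_0\subseteq K$. In particular, this holds for real-analytic plants.
\item[(b)] If $C_M$ is not quasianalytic, then for each integer $m\ge2$ there is a $C_M$ plant with $X=\RR^2$, $U=\RR$ and $X_0=K$, in which no two distinct states are indistinguishable, such that
\[
\hs=0,\qquad h=\log m .
\]
\end{enumerate}
\end{theorem}

Part (a) makes no observability assumption. Any two states that can be told apart at all, even by a long experiment that violates the constraint, may be treated separately when input words are counted. Part (b) shows that no weaker Denjoy--Carleman condition suffices. The two parts are proved in turn.

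\paragraph{Sufficiency of Quasianalyticity.}
By Proposition \ref{prop:homing} it is enough to verify (H). Since $\inter U$ is dense in $U$, we may assume that each $V_i$ lies in $\inter U$. For a word $w$ over $\inter U$, let $Z(w)\subseteq X\times X$ be the set of pairs that produce the same outputs $y_0^{|w|}$ under $w$. By (Q1), this is the common zero set of finitely many $C_M$ functions. Also $Z(wv)\subseteq Z(w)$ for every $v$.

Suppose that $w$ is not homing. Then there is $(x,x')\in Z(w)\cap K^2$ such that $z:=f_w(x)$ and $z':=f_w(x')$ are distinguishable. As $g(z)=g(z')$, there is $\ell\ge1$ for which the map
\[
v\longmapsto g(f_v(z))-g(f_v(z'))
\]
does not vanish identically on $U^\ell$. By continuity, it does not vanish identically on the connected open set $(\inter U)^\ell$. By (Q1) and (Q2), it is nonzero on an open dense subset $\Omega$ of $(\inter U)^\ell$.

Consider arrays $(a_{k,i})_{0\le k<\ell,\,i\in I}$ with $a_{k,i}\in V_i$. For a fixed index word $i_0^{\ell-1}$, the condition
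\begin{equation}\label{array}
v:=(a_{0,i_0},\dots,a_{\ell-1,i_{\ell-1}})\in\Omega
\end{equation}
holds on an open dense set of arrays, because coordinate projections are continuous and open. There are finitely many index words, so one array satisfies (\ref{array}) for all of them. For each of the resulting words $v$ we have $(x,x')\notin Z(wv)$, and hence
\begin{equation}\label{strict}
Z(wv)\cap K^2\subsetneq Z(w)\cap K^2 .
\end{equation}

Now grow a tree whose nodes carry an index word and an input word of the same length, both empty at the root. A node whose input word $w$ is homing is a leaf. Any other node has one child for each $i_0^{\ell-1}\in I^\ell$, obtained by appending $i_0^{\ell-1}$ and the word $v$ in (\ref{array}). The tree is finitely branching. By (\ref{strict}) and (Q3) it has no infinite branch, so by K\"onig's lemma it is finite.

Let $L$ be the greatest length of a word at a leaf. Continue every shorter branch to length $L$, using a fixed element of $V_i$ whenever the index $i$ occurs. In this construction, the input at time $k$ lies in $V_{i_k}$ and depends only on $i_0^k$. All the resulting words are homing, so (H) holds. \qed

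\paragraph{Necessity of Quasianalyticity.}
We build a plant in which an event occurs at most once, but at a time that the sensor cannot foresee. Let
\[
T(t):=2\arctan t,\qquad J:=[1,3/2],\qquad \eta:=\frac1{2m-1}.
\]
The map $T$ is increasing and $T(1)=\pi/2>3/2$, so each orbit of $T$ meets $J$ at most once. Its inverse $t\mapsto\tan(t/2)$ maps $(0,3/2]$ into $(0,1)$. Hence $T^{-j}(J)\subseteq(0,1)$ for all $j\ge1$.

By (Q1) and (Q2), squaring and rescaling give a function $\varphi\in C_M$ with support in $J$ and range $[0,1]$. A finite sum of translates of $\varphi$ gives $\chi\in C_M$ that vanishes on $[-1,1]$ and is positive on $[2,3]$. With state $(t,e)\in\RR^2$, define
\begin{equation}\label{example}
f((t,e),u):=\bigl(T(t),\ \varphi(t)-u\bigr),\qquad g(t,e):=\bigl(\varphi(t),\ e,\ \chi(e)t\bigr),
\end{equation}
and let $X_0=K=[-4,4]\times[-\eta,\eta]$.

The output $y_0$ reveals $e_0$. The input $u_0=-2$ gives $e_1\in[2,3]$, so that $y_1$ reveals $t_1$ and hence $t_0$. Thus classes are single points.

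Let the coder send the level $(2i-1)/(2m)$, $1\le i\le m$, nearest to the first component of the measurement, and let the controller apply that level. On an $\eps$-trajectory,
\[
|t_{k+1}|\le\pi+\eps,\qquad |e_{k+1}|\le\frac1{2m}+3\eps .
\]
The scheme is therefore robust for small $\eps$, and $h\le\log m$. Without noise, its input equals the lowest level at all times but at most one. Hence $r_n(\{K\})\le1+nm$, and $\hs=0$ by (\ref{classical}).

Now take any coder-controller that keeps noise-free trajectories in $K$, and fix $k\ge0$. Consider the initial states $(T^{-k}(\tau),0)$ with $\tau\in J$. For $j<k$ we have $\varphi(t_j)=0$ and $\chi(e_j)=0$. So $y_j=(0,e_j,0)$ and $e_{j+1}=-u_j$. By induction, the outputs, symbols and inputs before time $k$ do not depend on $\tau$. At most $\mu_k$ different inputs can therefore be applied at time $k$.

On the other hand, $\varphi(t_k)=\varphi(\tau)$ ranges over $[0,1]$, and the constraint requires $|\varphi(\tau)-u_k|\le\eta$. Thus $2\eta\mu_k\ge1$, which gives $\mu_k\ge m$. This holds for every $k$, so $h=\log m$ by Theorem \ref{thm:rate}. \qed

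\medskip
On restricting (\ref{example}) to $X=[-4,4]\times[-2,3]$ and $U=[-2,2]$, we obtain a plant that meets the observability and weak controlled invariance conditions of \cite{HN}. Those conditions therefore do not make $h$ equal to the state-feedback TFE. The example also shows that $h$ is not determined by the number of input words occurring in closed loop, which here grows only linearly. A similar gap for a finite nondeterministic system appears in \cite{ZHZ}.

Connectedness of the input set cannot be omitted from part (a) either. Let $\omega(t):=(1+32(t-5/4)^2)^{-1}$, so that $\omega<1/3$ outside $J$. With inputs $(v,u)\in\{0,1\}\times\RR$, consider the analytic plant
\[
(t,z,a,b,e)\longmapsto\bigl(T(t),\ T(z),\ vz,\ v-\omega(t),\ a-u\bigr),\qquad y=(t,a),
\]
on $X_0=K=[-4,4]^2\times[-5,5]\times[-2/3,2/3]\times[-\eta,\eta]$.

Choose $v=1$ exactly when the measured $t$ has $\omega(t)>1/2$, and let $u$ be the measured $a$ rounded to a fine finite grid containing $0$. This scheme is robust. Without noise, $v_k=1$ at most once, and $u_k\ne0$ only at time $0$ or just after that instant. Hence $r_n(\{K\})=O(n)$ and $\hs=0$.

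For a lower bound, start from $t_0=T^{-k}(5/4)$, $z_0\in T^{-k}([0,1])$ and $a_0=b_0=e_0=0$. The constraint on $b$ forces $v_j=0$ for $j<k$ and $v_k=1$. So $y_0^k$ does not depend on $z_0$, while $a_{k+1}=z_k$ ranges over $[0,1]$. The constraint on $e$ gives $\mu_{k+1}\ge m$ as before, and thus $h\ge\log m$.

\subsection{Generic Plants}

Although the counting formula fails for some smooth plants, it holds for generic ones. Let $U$ be a nonempty open subset of a Euclidean space of positive dimension, and let $1\le r\le\infty$. Give $C^r(\RR^d\times U,\RR^d)$ the topology of uniform convergence of derivatives on compact sets, in which it is a Baire space.

\begin{theorem}\label{thm:generic}
Let $g:\RR^d\to\RR$ be a $C^1$ function with at most countably many critical points. For a residual set of maps $f\in C^r(\RR^d\times U,\RR^d)$, we have $h=\hs$ for all compact sets $\emptyset\ne X_0\subseteq K$, and classes may be replaced by single points. In particular, if $X_0=K$ and $h<\infty$, then $h$ equals the classical TFE of the fully observed plant.
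\end{theorem}

\begin{proof}
Put $L:=2d+1$, and let $D\subseteq U$ be countable and dense. Fix a word $w=u_0^{L-1}\in D^L$ with distinct letters, and write $x_k,x'_k$ for the trajectories of $x,x'$ under $w$. For $j\in\NN$, let $G(w,j)$ be the set of $f$ for which no pair with $|x|,|x'|\le j$ satisfies
\[
g(x_k)=g(x'_k)\quad(1\le k\le L),\qquad |x_L-x'_L|\ge1/j .
\]
By compactness, the complement of $G(w,j)$ is closed. We show that $G(w,j)$ is dense.

Take smooth functions $\theta_k$ on $U$ with $\theta_k(u_k)=1$ and $\theta_k(u_l)=0$ for $l\ne k$. Given $f$, define
\[
f^\lambda(x,u):=f(x,u)+\sum_{k=0}^{L-1}\theta_k(u)(\Lambda_kx+b_k),
\]
where $\lambda\in\RR^N$ lists the entries of the matrices $\Lambda_k$ and vectors $b_k$. On the open set of triples $(x,x',\lambda)$ with $x_L\ne x'_L$, we have $x_k\ne x'_k$ for every $k\le L$. On this set the $C^1$ map
\[
\Phi(x,x',\lambda):=(x_k,x'_k)_{k=1}^L
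\]
is a submersion. Indeed, its derivative in $\lambda$ is block triangular, and the diagonal blocks $(\Lambda,b)\mapsto(\Lambda x_k+b,\Lambda x'_k+b)$ are surjective.

The set $\Delta:=\{(z,z'):g(z)=g(z')\}$ is the union of a $C^1$ hypersurface and countably many points. Therefore $\Phi^{-1}(\Delta^L)$ is a countable union of $C^1$ submanifolds of dimension at most $2d+N-L<N$. Its projection to $\RR^N$ has measure zero. Any $\lambda$ outside this projection gives $f^\lambda\in G(w,j)$, and such $\lambda$ can be arbitrarily small. This proves density.

The intersection of the countably many sets $G(w,j)$ is residual. For $f$ in it, every word in $D^L$ with distinct letters is exactly homing, whatever $K$ is. Given $(V_i)_{i\in I}$, choose pairwise distinct points $a_{k,i}\in V_i\cap D$ for $0\le k<L$, and put $u(i_0^k):=a_{k,i_k}$. Then (H) holds with exactly homing words. Proposition \ref{prop:homing} and Corollary \ref{cor:classical} complete the proof.
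\end{proof}

\section{Conclusion}

We have constructed one feedback entropy for plants that may be both discontinuous and partially observed, and shown that it is the infimal bit rate for robust invariance at all times. For quasianalytic plants with connected inputs, and for generic smooth plants, it is obtained by counting open-loop input words. The examples show that this formula can fail by an arbitrarily large amount in every non-quasianalytic class, and for analytic plants with disconnected inputs.

Two limitations remain. We have proved that the robust and noise-free rates agree only for continuous plants with $X_0=K$; in general, our results concern the robust rate. Also, the graph defining $h(\cC,\alpha)$ is triply exponential in the size of the net from which $\cC_\eps$ is built. It would be useful to find smaller constructions, with error bounds, for particular classes of plants.

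\appendix
\section{Proof for Lemma \ref{lem:robust}}

For $B\subseteq K$, $y\in Y$ and $u\in U$, put
\[
D_\eps(B,y,u):=N_\eps\Bigl(f_u\bigl(B\cap g^{-1}(N_\eps(y))\bigr)\Bigr).
\]
We define, by backward recursion on the length $k\le n$ of a symbol word $\sigma$, what it means for a set $B\subseteq K$ to be \emph{$\eps$-good at $\sigma$}. If $k=n$, it means that $B$ lies in a member of $\cC$. If $k<n$, it means that for every $y\in Y$ there is $s\in S_k$ such that $D_\eps(B,y,\delta_k(\sigma s))$ is a subset of $K$ that is $\eps$-good at $\sigma s$. Goodness is preserved when $B$ or $\eps$ is decreased, and the empty set is always good.

Fix $C\in\cC$ and its coder. Given an output word $y_0^{k-1}$, let $\sigma$ be the resulting symbol word. Let $B$ be the set of states $x_k$ on noise-free trajectories that start in $C$ and have these outputs. This set is compact, since it is obtained from $C$ by taking continuous images and intersecting with level sets of $g$. We claim that $K\cap N_\eps(B)$ is $\eps$-good at $\sigma$ for some $\eps>0$.

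For $k=n$ this holds because $B$ is a compact subset of $\inter\rho_C(y_0^{n-1})$. Let $k<n$, and assume the claim for $k+1$. For $y\in g(B)$, let $s_y$ and $u_y$ be the next symbol and input when $y_k=y$. The set $B_y:=f_{u_y}(B\cap g^{-1}(y))$ is a compact subset of $\inter K$. By the inductive hypothesis there is $\eps_y>0$ such that $N_{\eps_y}(B_y)$ lies in $K$ and is $\eps_y$-good at $\sigma s_y$.

There is also $\eta_y>0$ such that, for $x\in K$,
\begin{equation}\label{usc}
\dist(x,B)\le\eta_y,\quad \dist(g(x),y)\le2\eta_y\quad\Longrightarrow\quad f_{u_y}(x)\in N_{\eps_y/2}(B_y).
\end{equation}
Otherwise, compactness of $K$ and continuity would give a point $x\in B\cap g^{-1}(y)$ with $f_{u_y}(x)\notin B_y$.

Choose a finite set $F\subseteq g(B)$ such that the balls $O(y,\eta_y)$, $y\in F$, cover $g(B)$. Take $0<\eps\le\min_{y\in F}\min\{\eta_y,\eps_y/2\}$ so small that these balls also cover $N_\eps(g(B'))$, where $B':=K\cap N_\eps(B)$. This is possible because $g$ is uniformly continuous on $K$.

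Let $y'\in Y$. If $y'\in O(y,\eta_y)$ for some $y\in F$, then (\ref{usc}) gives
\[
D_\eps(B',y',u_y)\subseteq N_{\eps_y}(B_y),
\]
so the symbol $s_y$ meets the requirement. If $y'$ lies in none of the balls, then $D_\eps(B',y',u)$ is empty for every $u$. Thus $B'$ is $\eps$-good at $\sigma$, and the claim is proved.

Taking $k=0$, and using the finiteness of $\cC$, we find one $\eps>0$ for which every $C\in\cC$ is $\eps$-good at the empty word. Now let the coder store a set $B$, initially $X_0$. On measuring $y_k$, it sends a symbol supplied by the definition of goodness and replaces $B$ by $D_\eps(B,y_k,u_k)$. After $n$ steps it enlarges $B$ to a member of $\cC$, and both ends begin a new cycle. Along every $\eps$-trajectory, the current state lies in the stored set, and hence in $K$. This coder-controller is $\eps$-robust and has rate $n^{-1}\sum_{k<n}\log\mu_k$. The lemma follows from Theorem \ref{thm:rate}. \qed

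\end{document}
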